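# A short uniform proof that every Niemeier lattice, scaled by √2, embeds in the Leech lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Li, Mason and Norton proved by a computer-assisted enumeration that √2L embeds in the Leech lattice for every Niemeier lattice L. We give a proof with no cases and no computation. If a Niemeier lattice containing √2L has roots, we construct a Kneser neighbour that still contains √2L and has fewer roots. We also rederive the consequences for the Griess algebra and the moonshine module.

## 1. Introduction

A *Niemeier lattice* is a positive definite even unimodular lattice of rank 24. This includes the Leech lattice $\Lambda$. The *norm* of $x$ is $(x,x)$, and a *root* is a vector of norm 2.

**Theorem** ([DLMN, Theorem 4.1]). *For every Niemeier lattice $L$ there is an isometric embedding $\sqrt2L\to\Lambda$. In fact there are several: $\Lambda$ has at least 24 distinct sublattices isometric to $\sqrt2L$.*

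The original wording is "at least one (and in general several)". This theorem is the central step of [DLMN]. It carries that paper's root-system computations into the Griess algebra and the moonshine module.

### Previous proofs

I know of two proofs.

1. Dong, Li, Mason and Norton [DLMN] classify the "connected" totally singular subspaces of $\Lambda/2\Lambda$ under the Conway group. There are more than fifty orbits, and their stabilizers and incidence numbers are needed. A MAPLE computation then gives the mass of the sublattices of each of the 24 Niemeier types, and every mass turns out to be positive.
2. Harada and Kitazume [HK] construct the lattices on Niemeier's list from Type II codes over $\mathbb Z/4\mathbb Z$ and obtain the embeddings from these codes.

Both proofs depend on the classification of Niemeier lattices.

### What is new

We fix $\sqrt2L$ and vary the unimodular lattice that contains it. The new result is the following descent.

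**Proposition.** *Let $L$ and $N$ be Niemeier lattices with $\sqrt2L\subset N$. If $N$ has roots, then there is a Niemeier lattice $N'\supset\sqrt2L$ with fewer roots than $N$.*

The resulting proof that an embedding exists is the same for every $L$. It uses no classification of lattices or root systems, no codes, no coordinates for $\Lambda$, and no information about the Conway group. It quotes only the two classical facts in Section 2. One standard fact about the Conway group is used afterwards, for the word "several". We do not recompute the exact masses in [DLMN, Table 1], which the theorem does not assert.

The neighbour construction is due to Kneser [K]. Borcherds [B, §2.4] proved that the Leech lattice exists by repeatedly lowering the number of roots of a Niemeier lattice. His descent does not keep track of a prescribed sublattice. He also relates the roots of neighbouring 24-dimensional lattices [B, Chapter 4], and inequality (5) below is of that kind. None of his results is used here.

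Sections 2 and 3 contain the whole proof. Section 4 derives the applications and is not needed for the Theorem. No result of [DLMN] is assumed anywhere.

## 2. Standard facts

For a Niemeier lattice $N$, write $R(N)$ for its set of roots. Define $h=h(N)$ by $|R(N)|=24h$.

**Conway's characterization** [C]. *A Niemeier lattice without roots is isometric to $\Lambda$.*

**Venkov's identity** [V]. *For every $x\in N\otimes\mathbb R$,*
$$\sum_{\gamma\in R(N)}(\gamma,x)^2=2h\,(x,x).\tag{1}$$

We recall why (1) holds. The polynomial $P(y)=(y,x)^2-\frac1{24}(y,y)(x,x)$ is harmonic of degree 2. By Hecke's theorem, $\sum_{y\in N}P(y)q^{(y,y)/2}$ is a cusp form of weight 14 for $SL_2(\mathbb Z)$, so it is zero. The vanishing of its coefficient of $q$ is (1).

Two roots $\gamma\ne\pm\beta$ have inner product $0$ or $\pm1$. Taking $x=\beta$ in (1) therefore gives:
$$\text{for each root }\beta,\text{ exactly }4h-8\text{ roots }\gamma\text{ satisfy }(\gamma,\beta)=\pm1.\tag{2}$$
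In particular, $h\ge2$ if $N$ has roots.

The descent needs a starting point. This is supplied by the well-known fact that $L/2L$ has plus type, whose proof we include.

**Lemma.** *If $L$ is a Niemeier lattice, then some Niemeier lattice contains $\sqrt2L$.*

*Proof.* Work over the 2-adic integers and repeatedly split off a pair of vectors with inner product 1. This writes $L\otimes\mathbb Z_2$ as an orthogonal sum of twelve planes with Gram matrices $\begin{pmatrix}2a_i&1\\1&2b_i\end{pmatrix}$. Since $\det L=1$, the product $\prod_i(4a_ib_i-1)$ is the square of a unit, so it is $1$ modulo 8. Hence $\sum_i a_ib_i$ is even.

Modulo 2, this sum is the Arf invariant of the quadratic form $(x,x)/2$ on $L/2L$. The form therefore vanishes on some 12-dimensional subspace. The preimage $M\subset L$ of this subspace contains $2L$, has index $2^{12}$, and has all norms divisible by 4. Thus $M/\sqrt2$ is even and unimodular, and it contains $\sqrt2L$. ∎

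## 3. The proof

### Proof of the Proposition

Put $S=\sqrt2L$. Norms in $S$ are divisible by 4, inner products in $S$ are even, and the dual lattice is $S^*=\frac12S$. Since $N=N^*\subset S^*$, we have $2N\subset S$.

Let $h=h(N)$. Choose a set $\alpha_1,\dots,\alpha_k$ of pairwise orthogonal roots of $N$ that is maximal under inclusion.

**Step 1. There is $v\in S$ such that every $(v,\alpha_i)$ is odd and $8\mid(v,v)$.**

Consider the homomorphism
$$S\to\mathbb F_2^k,\qquad v\mapsto\big((v,\alpha_i)\bmod2\big)_i.$$
Suppose that $(1,\dots,1)$ is not in its image. Then some linear form on $\mathbb F_2^k$ vanishes on the image but not on $(1,\dots,1)$. In other words, there is a set $I$ of odd size such that $\sigma=\sum_{i\in I}\alpha_i$ has even inner product with all of $S$. This means $\sigma\in2S^*=S$. But $(\sigma,\sigma)=2|I|$ is not divisible by 4, a contradiction.

So there is $v\in S$ with every $(v,\alpha_i)$ odd. If $(v,v)\equiv4\pmod8$, replace $v$ by $v+2\alpha_1\in S$. This preserves the parities and changes the norm by $4(v,\alpha_1)+8\equiv4\pmod8$.

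**Step 2. The neighbour.** Put
$$N_0=\{x\in N:(x,v)\text{ is even}\},\qquad N'=N_0\cup\big(\tfrac12v+N_0\big).$$
We have $v\in S\subset N_0$, so $N'$ is a lattice containing $S$. It is even, because for $x\in N_0$ the norm of $\frac12v+x$ is $\frac14(v,v)+(v,x)+(x,x)$.

Since $(v,\alpha_1)$ is odd, $\alpha_1\notin N_0$ and $\frac12v\notin N$. Hence $N_0$ has index 2 in both $N$ and $N'$, and $N'$ is a Niemeier lattice. By construction,
$$(x,y)\in\tfrac12+\mathbb Z\qquad\text{for }x\in N\setminus N_0,\ y\in N'\setminus N_0.\tag{3}$$

Write $R=R(N)$, $R_0=R\cap N_0$ and $h'=h(N')$.

**Step 3. More than half of the roots of $N$ lie outside $N_0$.** More precisely,
$$|R\setminus R_0|=12h+k.\tag{4}$$

The $2k$ roots $\pm\alpha_i$ lie outside $N_0$. Let $\gamma$ be any other root of $N$. By maximality there is a least $i$ with $(\gamma,\alpha_i)\ne0$, and then $(\gamma,\alpha_i)=\pm1$. Let
$$\gamma^*=\gamma-(\gamma,\alpha_i)\alpha_i$$
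be the reflection of $\gamma$ in $\alpha_i$.

This reflection negates the inner product with $\alpha_i$ and preserves the inner products with the other $\alpha_j$. So $\gamma^*$ is also not one of the $\pm\alpha_j$, it has the same least index $i$, and $\gamma^{**}=\gamma$. Since $\gamma-\gamma^*=\pm\alpha_i\notin N_0$, exactly one of $\gamma,\gamma^*$ lies in $N_0$. Hence $|R\setminus R_0|=2k+\frac12(24h-2k)$, which is (4).

**Step 4. We have $h'<h$.**

Suppose that $h'\ge h$. Since $|R_0|<24h$, the lattice $N'$ has a root $\beta\notin N_0$.

By (2) applied to $N'$, exactly $4h'-8$ roots of $N'$ have inner product $\pm1$ with $\beta$. Reflection in $\beta$ pairs them off. The two members of a pair differ by $\pm\beta$, so exactly one of them lies in $N_0$. All other elements of $R_0$ are orthogonal to $\beta$. Thus
$$\sum_{\gamma\in R_0}(\gamma,\beta)^2=2h'-4.$$

Now apply Venkov's identity for the old lattice $N$ to the new root $\beta$. By (3), each $\gamma\in R\setminus R_0$ contributes at least $\frac14$. Using (4), we get
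$$4h=\sum_{\gamma\in R}(\gamma,\beta)^2\ \ge\ (2h'-4)+\frac{12h+k}{4},$$
that is,
$$8h'\le4h+16-k.\tag{5}$$

Put $d=4h-6$. Since $h'\ge h$, inequality (5) gives $k+d\le10$, and so $kd\le25$.

On the other hand, (2) shows that each $\alpha_i$ is non-orthogonal to exactly $d$ roots of $N$, counting $\pm\alpha_i$. By maximality, every root of $N$ is non-orthogonal to some $\alpha_i$. Hence
$$kd\ge24h\ge48.$$
This contradiction proves the Proposition. ∎

### Proof of the Theorem

By the Lemma, some Niemeier lattice contains $S=\sqrt2L$. Choose one with as few roots as possible. By the Proposition it has no roots, so it is isometric to $\Lambda$. This gives the embedding.

For the second assertion, identify $S$ with its image, so that $2\Lambda\subset S\subset\Lambda$. The subspace $S/2\Lambda$ has $2^{12}-1=4095$ nonzero elements. The orbits of $\operatorname{Aut}\Lambda$ on the nonzero elements of $\Lambda/2\Lambda$ have sizes $98280$, $8386560$ and $8292375$ [CS, Chapter 10]. The images of $S/2\Lambda$ under $\operatorname{Aut}\Lambda$ cover at least one orbit. So there are at least $98280/4095=24$ of them. ∎

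**Remarks.**

1. The proof is an algorithm. Each step consists of choosing orthogonal roots greedily and solving a linear system over $\mathbb F_2$.
2. If $N$ has root system $A_1^{24}$, then $h=2$ and $k=24$. By (4), $R_0$ is empty, and a root of $N'$ outside $N_0$ would give $h'\le0$ in (5). So $N'\cong\Lambda$. This recovers the classical construction of $\Lambda$ as a neighbour of that lattice.
3. "Several" also holds on average up to automorphisms of $\Lambda$. As in the Lemma, every maximal totally singular subspace of $\Lambda/2\Lambda$ lifts to a sublattice $\sqrt2L$ with $L$ a Niemeier lattice. There are $\prod_{i=0}^{11}(2^i+1)>3.5\cdot10^{20}>84\,|Co_1|$ such subspaces. So there are at least 85 orbits of such sublattices, shared among the 24 Niemeier types.

## 4. The consequences for the Griess algebra

For completeness we derive the applications, namely Theorems 2.7 and 3.3 and Lemma 4.2 of [DLMN]. The idempotents below are theirs. We only shorten the verification.

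Let $Q$ be the root lattice of a simply laced root system $\Phi$, and let $V=V^+_{\sqrt2Q}$ be the vertex operator algebra of [FLM]. Then $V_0=\mathbb C\mathbf1$ and $V_1=0$. The space $V_2$ has a commutative product $a\cdot b=a_1b$ and a bilinear form given by $\langle a,b\rangle\mathbf1=a_3b$.

The *central charge* of an idempotent $e$ is $c(e)=8\langle e,e\rangle$. We call idempotents $e,e'$ *orthogonal* if $e\cdot e'=0$ and $\langle e,e'\rangle=0$. Write $\mathrm{Vir}(c)$ for the simple Virasoro vertex operator algebra $L(c,0)$, and put
$$c_i=1-\frac6{(i+2)(i+3)}.$$

**Corollary.**

(a) *If $\Phi$ is irreducible of rank $l$, then $V_2$ contains $l+1$ nonzero pairwise orthogonal idempotents. For $\Phi=A_l$ they can be chosen with central charges $c_1,\dots,c_l,\frac{2l}{l+3}$, and they generate*
$$\mathrm{Vir}(c_1)\otimes\dots\otimes\mathrm{Vir}(c_l)\otimes\mathrm{Vir}\big(\tfrac{2l}{l+3}\big)\subset V.$$

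(b) *A Niemeier lattice whose root system has $m\ge1$ irreducible components gives an associative subalgebra of dimension $24+m$ in the Griess algebra. The moonshine module $V^\natural$ contains*
$$\mathrm{Vir}(\tfrac12)^{\otimes48},\qquad\big(\mathrm{Vir}(\tfrac12)\otimes\mathrm{Vir}(\tfrac7{10})\otimes\mathrm{Vir}(\tfrac45)\big)^{\otimes12},\qquad\bigotimes_{i=1}^{24}\mathrm{Vir}(c_i)\otimes\mathrm{Vir}(\tfrac{16}9).$$

*Proof.* **The multiplication table.** For $a,b\in Q\otimes\mathbb R$ write $ab=a(-1)b(-1)\mathbf1$. For a positive root $\alpha$ put $x_\alpha=e^{\sqrt2\alpha}+e^{-\sqrt2\alpha}$. When $(\alpha,\beta)=\pm1$, let $\gamma$ be the third positive root in the span of $\alpha$ and $\beta$. The standard formulas [FLM, §8.9] are
$$a^2\cdot b^2=4(a,b)\,ab,\qquad a^2\cdot x_\alpha=2(a,\alpha)^2x_\alpha,\qquad x_\alpha\cdot x_\alpha=2\alpha^2,$$
$$\langle a^2,b^2\rangle=2(a,b)^2,\qquad\langle a^2,x_\alpha\rangle=0,\qquad\langle x_\alpha,x_\beta\rangle=2\delta_{\alpha\beta}.$$
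In addition, $x_\alpha\cdot x_\beta$ is $x_\gamma$ if $(\alpha,\beta)=\pm1$, and is $0$ if $(\alpha,\beta)=0$.

For $s=\pm1$ put $t_\alpha^s=\frac12\alpha^2-sx_\alpha$. Using $\gamma^2=\alpha^2+\beta^2-2(\alpha,\beta)\alpha\beta$, we obtain
$$t_\alpha^s\cdot t_\alpha^{s'}=8\delta_{ss'}t_\alpha^s,\qquad\langle t_\alpha^s,t_\alpha^{s'}\rangle=4\delta_{ss'},$$
$$t_\alpha^s\cdot t_\beta^{s'}=t_\alpha^s+t_\beta^{s'}-t_\gamma^{ss'},\qquad\langle t_\alpha^s,t_\beta^{s'}\rangle=\tfrac12\qquad\text{if }(\alpha,\beta)=\pm1.$$
Both the product and the form vanish if $(\alpha,\beta)=0$. These are also the defining relations of the abstract algebra $A(\Phi)$ of [DLMN], so the next computation holds there as well.

**The idempotents.** Let $\Psi\subset\Phi$ be an irreducible subsystem of rank $n$ and Coxeter number $g$. It has $ng/2$ positive roots, and each is non-orthogonal to exactly $2g-4$ others [Bou, Chapter VI, §1.11]. Put
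$$\varepsilon_\Psi=\frac1{2g+4}\sum_{\beta\in\Psi^+}t_\beta^+,\qquad\eta_\Psi=\frac1{4g}\sum_{\beta\in\Psi^+}(t_\beta^++t_\beta^-).$$
For fixed $\alpha\in\Psi^+$, the map $\beta\mapsto\gamma$ permutes those $2g-4$ roots. The terms $t_\beta$ and $t_\gamma$ therefore cancel on summing, and we get
$$\varepsilon_\Psi\cdot t_\alpha^+=t_\alpha^+,\qquad\eta_\Psi\cdot t_\alpha^s=t_\alpha^s,\qquad\langle\varepsilon_\Psi,t_\alpha^+\rangle=\langle\eta_\Psi,t_\alpha^s\rangle=\tfrac12.\tag{6}$$

Now let $\Phi$ be irreducible. An increasing chain of connected subdiagrams of its Dynkin diagram gives irreducible systems $\Phi_1\subset\dots\subset\Phi_l=\Phi$, with $\Phi_i$ of rank $i$. Put
$$f_0=0,\qquad f_i=\varepsilon_{\Phi_i}\quad(1\le i\le l),\qquad f_{l+1}=\eta_\Phi.$$
For $i\le j$, (6) shows that $f_i\cdot f_j=f_i$. It also shows that $\langle f_i,f_j\rangle$ is half the sum of the coefficients in the definition of $f_i$, which does not depend on $j$.

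Hence the $e_i=f_i-f_{i-1}$, for $1\le i\le l+1$, are pairwise orthogonal idempotents. Their sum $\eta_\Phi$ is the identity of the algebra spanned by the $t_\alpha^s$. They are nonzero, because for $i\le l$ the element $f_i$ involves exactly those $x_\alpha$ with $\alpha\in\Phi_i^+$, while $f_{l+1}$ involves none.

For $\Phi=A_l$ we have $\Phi_i=A_i$, with Coxeter number $i+1$. Thus
$$c(f_i)=\frac{i(i+1)}{i+3}=i-2+\frac6{i+3}\quad(0\le i\le l),\qquad c(f_{l+1})=l.$$
Taking differences gives the stated central charges.

**The Virasoro algebras.** This step is standard (compare [M]). Let $e_1,e_2,\dots$ be nonzero pairwise orthogonal idempotents in the real span of the $t_\alpha^s$, and put $\ell^i_n=(2e_i)_{n+1}$. By the unitarity of lattice vertex operator algebras [DL], $V$ has a positive definite Hermitian form for which $\ell^i_{-n}$ is the adjoint of $\ell^i_n$.

For $a=2e_i$ we have $a_1a=2a$, $a_2a=0$ and $a_3a=\frac12c(e_i)\mathbf1$. Skew-symmetry then gives $a_0a=Ta$, where $T$ is the translation operator. By the commutator formula, the $\ell^i_n$ satisfy the Virasoro relations with central charge $c(e_i)$.

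For $j\ne i$, orthogonality and $V_1=0$ give $\ell^i_ne_j=0$ for all $n\ge0$. Hence $\ell^i_1\ell^i_{-1}e_j=2\ell^i_0e_j=0$, and positivity gives $\ell^i_{-1}e_j=0$. By the commutator formula again, the different Virasoro algebras commute.

The module that they generate from $\mathbf1$ is a unitary highest weight module, so it is irreducible. It is therefore $\bigotimes_i\mathrm{Vir}(c(e_i))$. This proves (a).

**Part (b).** Let $\Phi$ be the root system of the given Niemeier lattice. It has rank 24 by (1). Idempotents coming from different components are orthogonal, so we obtain $24+m$ nonzero pairwise orthogonal idempotents. They span an associative algebra of that dimension.

The Theorem gives $\sqrt2Q\subset\Lambda$, and hence
$$V^+_{\sqrt2Q}\subset V_\Lambda^+\subset V^\natural$$
by the construction of $V^\natural$ in [FLM]. So the associative algebra lies in the Griess algebra $V_2^\natural$. The three tensor products come from the Niemeier lattices with root systems $A_1^{24}$, $A_2^{12}$ and $A_{24}$. ∎
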